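# The extremal function of $(12\ldots l)^t$ up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geneson, Prasad and Tidor determined $\mathrm{Ex}((12\ldots l)^t,n)$ up to a factor $2^{O(\alpha(n)^{t-3})}$. We determine it up to a constant factor for all $l\ge3$ and $t\ge3$. We do the same for Davenport–Schinzel sequences of order 6. For $t\ge5$ and $l\geq 3$, we show that forbidding $(12\ldots l)^t$ permits sequences longer by a factor $2^{\Theta(\alpha(n)^{t-4})}$ than forbidding $(12)^t$.

## 1. Introduction

A sequence *contains* $u$ if some subsequence equals $u$ after a one-to-one renaming of letters. It is *$r$-sparse* if any $r$ consecutive letters are distinct. If $u$ has $r$ distinct letters, $\mathrm{Ex}(u,n)$ is the maximum length of an $r$-sparse sequence on $n$ letters that avoids $u$. For the alternation $abab\ldots$ of length $s+2$, this is the Davenport–Schinzel function $\lambda_s(n)$.

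An *$(r,s)$-formation* is a concatenation of $s$ permutations of $r$ letters. The *formation width* $\mathrm{fw}(u)$ is the least $s$ such that, for some $r$, every $(r,s)$-formation contains $u$.

### Previous results

Geneson, Prasad and Tidor [2] proved that $\mathrm{fw}((12\ldots l)^t)=2t-1$. Using the lower bound of Agarwal, Sharir and Shor [1] and the upper bound of Nivasch [6], they deduced
$$\mathrm{Ex}((12\ldots l)^t,n)=n\,2^{\alpha(n)^{t-2}/(t-2)!\,\pm\, O(\alpha(n)^{t-3})}\qquad(l\ge2,\ t\ge3).\tag{1}$$
Pettie [7, 8] treated odd orders, doubled patterns and formations with an even number of permutations. Geneson, Tian and Tung [3] improved the dependence on $l$ and found further patterns satisfying (1).

For $t\ge4$, estimate (1) leaves an unbounded gap. To my knowledge its error term has not been improved, even for $l=2$. Nivasch and Pettie observed that no formula in $\alpha(n)$ alone can improve it, because $\alpha(n)$ jumps while $\lambda_s(n)/n$ grows smoothly (see [7, §1.2]). We get past this obstacle by expanding $n$ further in the Ackermann hierarchy.

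### New results

We use the normalization of [6]. Put $A_1(j)=2j$. For $k\ge2$, put $A_k(0)=1$ and $A_k(j+1)=A_{k-1}(A_k(j))$. Let
$$\alpha_k(x)=\min\{j\ge0:A_k(j)\ge x\},\qquad \alpha(x)=\min\{k:A_k(3)\ge x\}.$$

Put $M_1(k)=1$ and $M_2(k)=2$. For $s\ge3$, put $M_s(1)=2$ and
$$M_s(k)=2M_{s-1}(k)+\bigl(M_s(k-1)-2\bigr)M_{s-2}(k)\qquad(k\ge2).\tag{2}$$
Thus $M_3(k)=2k$ and $M_4(k)=5\cdot2^k-4k-4$.

Define $G_2(x)=1$ and, for $t\ge3$,
$$G_t(x)=M_{2t-2}(k)\,G_{t-1}(\alpha_k(x)),\qquad\text{where } k=\kappa_t(x):=\min\{k\ge2:\alpha_{k+1}(x)\le t\}.$$
Unwinding the definition gives $G_t(n)=\prod_{i=3}^tM_{2i-2}(k_i)$. We call $k_t,\ldots,k_3$ the *digits* of $n$.

**Theorem 1.** *Let $t\ge3$ and $\mathrm{fw}(u)=2t-1$. Suppose that $u$ contains $(abc)^t$, or that $t\le4$ and $u$ contains $(ab)^t$. Then*
$$\mathrm{Ex}(u,n)=\Theta(n\,G_t(n)).$$
*In particular, this holds for $u=(12\ldots l)^t$ whenever $l\ge3$ and $t\ge3$.*

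The first new case has a closed form.

**Corollary 2.** *Write $a=\alpha(n)$. For each fixed $l\ge2$, the function $\mathrm{Ex}((12\ldots l)^4,n)$, and in particular $\lambda_6(n)$, is*
$$\Theta\Bigl(n\cdot5^{a}\cdot2^{\binom{a-1}{2}+\alpha(\alpha_{a-2}(n))}\Bigr).$$

For $t\ge5$, the third letter in Theorem 1 is necessary.

**Theorem 3.** *For $t\ge5$, we have $\lambda_{2t-2}(n)=n\,G_t(n)\,2^{-\Theta(\alpha(n)^{t-4})}$.*

So for $l\ge3$, the ratio $\mathrm{Ex}((12\ldots l)^t,n)/\lambda_{2t-2}(n)$ is bounded when $t=4$ and equals $2^{\Theta(\alpha(n)^{t-4})}$ when $t\ge5$. This statement does not depend on the normalization of $\alpha$.

The proofs also lower the degree of the error term in (1) for every $u$ that contains $(ab)^t$ and has $\mathrm{fw}(u)=2t-1$. This includes $(ab)^t$ itself and the patterns $abc(acb)^{t-1}$ of [2]. For such $u$ and $t\ge4$,
$$\log_2\frac{\mathrm{Ex}(u,n)}n=\binom{k_t+t-3}{t-2}+(\log_25)\binom{k_t+t-4}{t-3}+\binom{k_{t-1}+t-4}{t-3}+O(\alpha(n)^{t-4}).\tag{3}$$
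We do not determine $\lambda_{2t-2}(n)$ up to a constant factor for $t\ge5$.

### Methods and credit

The decomposition in §3 and the recurrence (2) come from [1, 6]; see also [7, §2]. Substitution and shuffling go back to Hart and Sharir [4] and are developed in [1, 6, 8]. The grid in §4 is used by Wellman and Pettie [9]. Section 6 adapts Pettie's nesting and feather arguments [7].

There are three new ingredients:

- an upper bound whose error constant is independent of the level $k$;
- a three-letter invariant that lets a construction attain (2) exactly;
- matching interpolation between consecutive levels.

Exactness matters, because a constant factor lost at order $s-2$ becomes a factor $2^{\Theta(k)}$ at order $s$.

## 2. Preliminaries

Logarithms have base 2. Implied constants may depend on the pattern, the order and other parameters declared fixed. They never depend on the level $k$.

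Write $|S|$ for the length of $S$ and $\|S\|$ for its number of distinct letters. A *block* is a possibly empty interval of distinct letters. Our sequences come partitioned into blocks. An occurrence of a letter is *middle* if it is neither the first nor the last.

### The hierarchy

For $k\ge2$, the number $A_k(j)\ge 2^j$ is a power of two, increasing in $j$ and nondecreasing in $k$. The definitions give
$$A_{k+1}(3)=A_k(4),\qquad \alpha_{k+1}(x)=1+\alpha_{k+1}(\alpha_k(x))\quad(x\ge2).$$
For $k\ge3$ we have $A_k(j+1)\ge2^{A_k(j)}\ge A_k(j)^2$. Hence $A_k(3)$ grows at least doubly exponentially in $k$. Together with $A_2(j)=2^j$, the same inequality gives, for all $k\ge2$,
$$A_k(i)A_k(j)\le A_k(i+j),\qquad\alpha_k(xy)\le\alpha_k(x)+\alpha_k(y).\tag{4}$$

Let $n$ be large and $a=\alpha(n)$. All digits of $n$ are at most $a$. Also $k_t\ge a-3$, because $n>A_{a-1}(3)=A_{a-3}(A_{a-2}(3))$.

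### The multiplicities

For $s\ge3$, (2) shows that $M_s(k)$ increases with $k$ and that $M_s(k)\ge2k$. For two-letter patterns we need two variants of $M$.

- $M'_s=M_s$ for $s\le4$. For even $s\ge6$, put $M'_s(1)=2$ and $M'_s(k)=M'_s(k-1)M'_{s-2}(k)$.
- $M^*$ is defined by the same recursion as $M$, except that $M^*_5(3)=100$ in place of $M_5(3)=132$.

Define $G'_t$ and $G^*_t$ from these arrays, using the same digits.

**Lemma 4.** *There are polynomials $P_t$, $t\ge3$, with*
$$P_3(k)=k+\log5,\qquad P_t(k)-P_t(k-1)=P_{t-1}(k)\quad(t\ge4),\tag{5}$$
*such that, for $k\ge2$,*
$$\log M_{2t-2}(k)=P_t(k)+O(k2^{-k}),\qquad\log M_{2t-3}(k)=O(k^{t-3}\log k).$$
*Both estimates hold for $M^*$, and the first holds for $M'$, with polynomials $P^*_t$ and $P'_t$ that also satisfy (5).*

*Proof.* The case $t=3$ follows from the formulas for $M_3$ and $M_4$. Let $t\ge4$ and $s=2t-2$. Unrolling (2) gives
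$$M_{s-1}(k)\le2k\,M_{s-2}(k)\prod_{i=2}^kM_{s-3}(i),$$
which proves the second estimate by induction.

For $k\ge3$ we have $M_s(k)\ge\frac12M_s(k-1)M_{s-2}(k)$, so $\log M_s(k)=\Omega(k^{t-2})$. Now (2) yields
$$M_s(k)=(1+O(2^{-k}))\,M_s(k-1)M_{s-2}(k).$$
Thus $\log M_s(k)-\log M_s(k-1)=P_{t-1}(k)+O(k2^{-k})$. Sum over $k$, and absorb the sum of the convergent error series into the constant term of $P_t$. The same argument applies to $M^*$, and its last step applies to $M'$. ∎

It follows that $G_t(x)=O(x)$ for $x\ge1$, and that $\alpha_k(M_s(k))$ is bounded in $k$. For even $s\ge4$,
$$M_{s-1}(k+1)=O(M_s(k)),\qquad M_s(k)=O\bigl(M_s(k-1)M_{s-2}(k)\bigr).\tag{6}$$
These facts also hold for $M^*$, and the second part of (6) holds for $M'$.

By (5), $P_t-P'_t$ has degree at most $t-4$ for $t\geq 4$. Therefore
$$G'_3=G_3,\qquad G'_t(n)=G_t(n)\,2^{\pm O(\alpha(n)^{t-4})}\quad(t\ge4).\tag{7}$$

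## 3. The upper bound

Fix $r\ge2$, and let $\mathcal F_s$ be the class of sequences containing no $(r,s+1)$-formation. In $\mathcal F_1$, a block has fewer than $r$ non-first occurrences. In $\mathcal F_2$, it has fewer than $r$ middle occurrences. So a sequence $S\in\mathcal F_s$ with $m$ blocks satisfies
$$|S|\le s\|S\|+rm\qquad(s=1,2).\tag{8}$$

**The decomposition.** Let $S\in\mathcal F_s$ with $s\ge3$. Divide it into $q$ consecutive *groups* of at most $w$ blocks each. A letter is *local* if it occurs in only one group, and *global* otherwise. Let $\hat n$ be the number of global letters.

Keeping one occurrence of each global letter in each group where it appears gives a sequence $\hat S\in\mathcal F_s$ with $q$ blocks. A global letter is *starting*, *middle* or *ending* in a group according as its occurrence in that block of $\hat S$ is first, middle or last.

The restriction of a group to its starting letters lies in $\mathcal F_{s-1}$, since later groups supply one more permutation. The same holds for its ending letters. Its restriction to its middle letters lies in $\mathcal F_{s-2}$. Summed over all groups, the numbers of starting, ending and middle letters are $\hat n$, $\hat n$ and $|\hat S|-2\hat n$.

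**Proposition 5.** *For each $s$ there is a constant $C_s$ such that, for all $k\ge2$, every $S\in\mathcal F_s$ with at most $m$ blocks satisfies*
$$|S|\le M_s(k)\|S\|+C_s\,m\,\alpha_k(m)^s.$$

*Proof.* Let $X_{s,k}(m)$ be the supremum of $|S|-M_s(k)\|S\|$ over these sequences. It is zero when $m\le M_s(k)$.

We induct on $s$, starting from (8). Let $s\ge3$ and $m\le qw$. The decomposition gives
$$\begin{aligned}|S|\le{}&M_s(k)(\|S\|-\hat n)+2M_{s-1}(k)\hat n+M_{s-2}(k)(|\hat S|-2\hat n)\\&+q\bigl(X_{s,k}(w)+2X_{s-1,k}(w)+X_{s-2,k}(w)\bigr).\end{aligned}$$
Substitute $|\hat S|\le M_s(k-1)\hat n+X_{s,k-1}(q)$. By (2), the terms in $\hat n$ cancel. With $C=2C_{s-1}+C_{s-2}$, we obtain
$$X_{s,k}(m)\le qX_{s,k}(w)+Cqw\,\alpha_k(w)^{s-1}+M_{s-2}(k)X_{s,k-1}(q).\tag{9}$$

Let $c_k$ be the least constant for which $X_{s,k}(m)\le c_km\,\alpha_k(m)^s$ for all $m$. We must show that $\sup_kc_k<\infty$.

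For $k=2$, take $q=2$. The last term of (9) vanishes, so $X_{s,2}(2^j)\le C2^jj^s$ by induction on $j$. Hence $c_2\le2C$.

For $k\ge3$, put $w_j=M_s(k)A_k(j)^s$. Then $w_j$ divides $w_{j+1}$, and $X_{s,k}(w_0)=0$. Suppose $w_j<m\le w_{j+1}$, and take $w=w_j$ and $q=\lceil m/w_j\rceil$.

Since $q\le A_k(j+1)^s$, (4) gives $\alpha_{k-1}(q)\le sA_k(j)$. Also $M_s(k)\ge(2k-4)M_{s-2}(k)$. So the last term of (9) is at most $\delta_kqw_j$, where
$$\delta_k=\frac{s^sc_{k-1}}{2k-4}.$$
Moreover, $\alpha_k(w_j)\le\alpha_k(M_s(k))+sj=O(j+1)$. Therefore, for a constant $C'$ independent of $k$,
$$\frac{X_{s,k}(m)}{qw_j}\le\frac{X_{s,k}(w_j)}{w_j}+C'(j+1)^{s-1}+\delta_k.$$

Taking $m=w_{j+1}$ and inducting on $j$ gives $X_{s,k}(w_j)\le(C'+\delta_k)w_jj^s$. For general $m$ in the range, $qw_j\le2m$ and $\alpha_k(m)\ge j+1$. Hence
$$c_k\le2C'+\frac{s^s}{k-2}\,c_{k-1}.$$
Every $c_k$ is therefore finite. The coefficient of $c_{k-1}$ tends to zero, so the sequence is bounded. ∎

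**Proposition 6.** *Fix integers $t\ge2$ and $p\ge1$. For every integer $x\ge1$, every $S\in\mathcal F_{2t-2}$ with $m\le x^p$ blocks satisfies*
$$|S|=O\bigl(G_t(x)\|S\|+m\bigr).$$

*Proof.* We induct on $t$. The case $t=2$ is (8). Let $t\ge3$, $s=2t-2$ and $k=\kappa_t(x)$. We may assume $p\ge s+1$.

Put $z_0=x$ and $z_{i+1}=\alpha_k(z_i)$. Since $\alpha_{k+1}(x)\le t$, this sequence decreases to 1 in at most $t$ steps. We prove the stated bound for $m\le z_i^p$ by downward induction on $i$. There are at most $t$ steps, so the constant may grow at each one.

If $z_i=1$, then $|S|=\|S\|$. Otherwise put $z=z_{i+1}$ and $w=z^p$. We may assume $m>w$. Decompose $S$ into $q=\lceil m/w\rceil\le2m/w$ groups.

*Local letters* contribute $O(G_t(x)\|S\|+m)$ by the downward induction.

*Starting and ending letters* are handled by Proposition 5 at level $k+1$. Since $\alpha_{k+1}(w)\le pt$, they contribute at most $2M_{s-1}(k+1)\|S\|+O(m)$. This suffices by (6).

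*Middle letters.* By (4), $\alpha_k(q)\le pz$. Proposition 5 gives
$$|\hat S|\le M_s(k)\|S\|+O(qz^s)=M_s(k)\|S\|+O(m/z).$$
Each group has at most $z^p\le z_1^p$ blocks, so the case $t-1$ applies with either $z$ or $z_1$ in place of $x$. The middle letters therefore contribute $O(\gamma|\hat S|+m)$, where $\gamma=\min\{G_{t-1}(z),G_{t-1}(z_1)\}$. Finally, $\gamma M_s(k)\le G_t(x)$ and $\gamma=O(z)$. ∎

**Corollary 7.** *If $t\ge3$ and $\mathrm{fw}(u)=2t-1$, then $\mathrm{Ex}(u,n)=O(nG_t(n))$.*

*Proof.* Choose $r$ so that every sequence avoiding $u$ lies in $\mathcal F_{2t-2}$. Let $C$ be the constant of Proposition 6 for $p=2$, and fix an integer $c\ge\max\{\|u\|,2C\}$.

Klazar [5] proved that requiring $c$-sparsity in place of $\|u\|$-sparsity changes $\mathrm{Ex}(u,n)$ by at most a constant factor. He also proved that $\mathrm{Ex}(u,n)=n^{1+o(1)}$ at most. So, for large $n$, it suffices to consider a $c$-sparse $u$-avoiding sequence $S$ on $n$ letters with $|S|\le n^2$.

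This sequence splits into $\lceil|S|/c\rceil$ blocks. Proposition 6 gives $|S|\le CnG_t(n)+|S|/2+C$. ∎

## 4. A construction attaining the recurrence exactly

A sequence has *multiplicity* $\mu$ if each of its letters occurs exactly $\mu$ times. It is *$j$-wide* if its average block length is at least $j$. Write $\overline W$ for the reversal of $W$. A *run* is a maximal interval of equal letters.

### 4.1 Four classes of sequences

Suppose the alphabet is linearly ordered, and let $I$ list it in increasing order. For a triple $a<b<c$, take the largest $i$ such that $b(acb)^{i-1}$ or $b(cab)^{i-1}$ is a subsequence of $W$, without renaming. Take $i=0$ if $b$ is absent. Let $\omega(W)$ be the maximum over all triples, or zero if there are none.

The value of $\omega$ is unchanged by reversing the word, reversing the order, or repeating letters in place. Also
$$\omega(UV)\le\omega(U)+\omega(V),\qquad\omega(I),\ \omega(I\overline I),\ \omega(\overline II)\le1.\tag{10}$$

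Define the following classes.

- $\mathcal N_s$, for even $s$: $\omega(W)\le s/2$ for some order, which we then attach to $W$.
- $\mathcal L_s$, for odd $s$: $\omega(\overline IW)\le(s+1)/2$.
- $\mathcal B_s$, for even $s$: $\omega(\overline IWI)\le s/2+1$.
- $\mathcal D_s$: $W$ has no alternation of length $s+2$.

In the last three classes, letters are ordered by their first occurrence in $W$. We call $s$ the *order* of the class. All four classes are closed under restriction to a subalphabet.

**Lemma 8.** *Members of $\mathcal N_{2t-2}$ avoid $(abc)^t$. Moreover, $\mathcal D_s\subseteq\mathcal L_s$ for odd $s$, and $\mathcal D_s\subseteq\mathcal N_s\cap\mathcal B_s$ for even $s$.*

*Proof.* A copy of $(abc)^t$ gives $\omega\ge t$, whichever of its letters is the median.

Let $W\in\mathcal D_s$, and suppose a triple $a<b<c$ attains a value $i\ge2$ in one of the three test words.

In $W$, the alternation $b(ab)^{i-1}$ is preceded by an $a$. Thus $2i\le s+1$.

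In $\overline IW$, only the first letter of $b(cb)^{i-1}$ can lie in $\overline I$. It can be replaced by the first $b$ of $W$, so $2i-1\le s+1$.

In $\overline IWI$, in addition, only the last letter of that alternation can lie in $I$. Thus $2i-2\le s+1$.

The parity of $s$ now gives the claims. ∎

### 4.2 Frames

A *frame* for a class is a sequence of one of the following two kinds.

**The grid.** Arrange $J^2$ letters in a square. List the $J$ rows and then the $J$ columns, each as a block. This sequence is $J$-wide and has multiplicity 2 and length $2J^2$.

**Shuffled frames.** Suppose that for every $j$ we have a $j$-wide member $T(j)$ of the class, all of the same multiplicity $\mu\ge2$. Let $E_0$ be one empty block. Given $E_h$ with $m_h$ blocks, form $E_{h+1}$ as follows.

1. Take $T=T(m_h)$ on new letters. Cut its blocks into as few *chunks* of length at most $m_h$ as possible. The number $q$ of chunks satisfies $|T|\le qm_h\le2|T|$.
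2. Concatenate $q$ copies of $E_h$ on disjoint alphabets, one for each chunk, in order.
3. Add the $i$th letter of each chunk to the $i$th block of its copy.

We call this copy of $T$ a *component*, and give its letters *height* $h+1$. Each step increases the average block length by between $1/2$ and $1$. Thus $E_{2J}$ is $J$-wide and has multiplicity $\mu$, and
$$m_{h+1}\le2|T(m_h)|,\qquad|E_{2J}|\le2J\,m_{2J}.\tag{11}$$

The *span* of a letter is the interval of blocks from its first occurrence to its last, inclusive. Shuffled frames have two properties.

**(F1)** Letters of equal height never share a block. Distinct components of equal height occupy disjoint intervals of blocks.

**(F2)** If $a$ is higher than $b$, then $a$ occurs at most once in the span of $b$.

For (F2), suppose $a$ has height $h+1$. Then $b$ lies within one copy of $E_h$, and $a$ is added to that copy at most once.

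**A modification for $\mathcal D_3$.** For this class we require each block of $T(j)$ to be *pure*: its occurrences are all first, all middle or all last. In step 3, a chunk of middle occurrences is added whole, in order, to the first block of its copy. The counts and (F2) are unchanged. The only change to (F1) is that letters in such a chunk share a block.

### 4.3 Substitution

Let $E$ be a frame. Let $U_1,U_2,U_3$ be sequences, to be used for first, middle and last occurrences respectively.

Split each block of $E$ into its last, middle and first occurrences, in that order, keeping the order within each part. Cut each part into *pieces* of size $\|U_i\|$ for the relevant $i$, with at most one smaller piece. Replace each piece $Q$ by $U_i$ or $\overline{U_i}$, restricted to $|Q|$ letters and renamed to the letters of $Q$. We call this inserted word a *region*, and keep its partition into blocks. Let $W$ be the resulting sequence.

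Up to repeating letters in place, the restriction of $W$ to the letters of a first, middle or last piece $Q$ has the respective form
$$[\,\cdot\,]\,\overline H,\qquad H\,[\,\cdot\,]\,\overline H,\qquad H\,[\,\cdot\,].$$
Here the brackets mark the region, and $H$ is a listing of $Q$. For the grid this is immediate. For a shuffled frame it follows from (F2), with $H$ listing $Q$ by decreasing height.

Middle pieces for $\mathcal D_3$ are the one exception. There $U_2$ is a single block, and we leave the pieces unchanged.

By choosing the renaming, we can make $H$ any listing of the inserted letters. We choose it so that the restrictions are as in the table. In each entry, $U$ is the restricted $U_i$, it must belong to the class shown, and $I$ is its increasing list.

| Target class | First piece | Middle piece | Last piece |
|---|---|---|---|
| $\mathcal N_s$, even $s\ge6$ | $[\overline U]I$; $\mathcal L_{s-1}$ | $\overline I[U]I$; $\mathcal B_{s-2}$ | $\overline I[U]$; $\mathcal L_{s-1}$ |
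| $\mathcal L_s$, odd $s\ge5$ | $[U]I$; $\mathcal B_{s-1}$ | $\overline I[\overline U]I$; $\mathcal L_{s-2}$ | $\overline I[U]$; $\mathcal N_{s-1}$ |
| $\mathcal B_s$, even $s\ge6$ | $[U]\overline I$; $\mathcal L_{s-1}$ | $\overline I[U]I$; $\mathcal N_{s-2}$ | $I[\overline U]$; $\mathcal L_{s-1}$ |
| $\mathcal D_s$, even $s\ge4$ | $[\overline U]I$; $\mathcal D_{s-1}$ | $\overline I[U]I$; $\mathcal D_{s-2}$ | $\overline I[U]$; $\mathcal D_{s-1}$ |
| $\mathcal D_3$ | $[\overline U]I$; $\mathcal D_2$ | unchanged | $\overline I[U]$; $\mathcal D_2$ |

**Lemma 9.** *Suppose the $U_i$ belong to the prescribed classes, are $2j$-wide, and have multiplicities $\mu_i$. Put $L=|U_1|+|U_2|+|U_3|$. Let $E$ be an $L$-wide frame of multiplicity $\mu$ for the target class. Then $W$ belongs to the target class and is $j$-wide. Its length is at most $L|E|$, and its multiplicity is*
$$\mu_1+(\mu-2)\mu_2+\mu_3.$$

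*Proof.* The multiplicity and the length bound are immediate. Full-size pieces produce at most $|W|/(2j)$ blocks. Smaller pieces produce at most $L/(2j)$ blocks per block of $E$, hence at most $|E|/(2j)\le|W|/(2j)$ in total. So $W$ is $j$-wide.

The restriction of $W$ to a component is that component with letters repeated in place. It therefore belongs to the target class. For target $\mathcal N_s$, order the letters of $W$ by height, then by component, then by the order attached to the component. In the grid, use the lexicographic order. On each piece, this order is $H$ or $\overline H$.

It remains to check triples and pairs that do not lie in one component.

**Triples in one piece.** For target $\mathcal N_s$, all three words in the table have $\omega\le s/2$ by definition.

For target $\mathcal L_s$, prepend to each word the reverse of its first-occurrence list. This gives
$$\overline IUI,\qquad(I\overline I)(\overline UI),\qquad(I\overline I)U.$$
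By (10), each has $\omega\le(s+1)/2$.

For target $\mathcal B_s$, the words to test are
$$(\overline IU)(\overline II),\qquad(I\overline I)U(I\overline I),\qquad(\overline II)(\overline UI).$$
By (10), each has $\omega\le s/2+1$.

**Other triples.** Let $a<b<c$ lie neither in one piece nor in one component. We claim that, on this triple, $\omega(W)\le3$ for any order, and $\omega(\overline IW)\le3$ for the first-occurrence order. The second bound also gives $\omega(\overline IWI)\le4$. These bounds suffice for the first three rows of the table.

If either claim fails, then $W$ has a subsequence
$$b\;e\,f\;b\;e\,f\;b,\qquad\{e,f\}=\{a,c\},\tag{12}$$
preceded in $W$ by both $a$ and $c$. For the second claim, this uses two facts: $c$ precedes $b$ in $\overline I$, and the first $a$ of $W$ precedes its first $b$.

In the grid, $b$ occurs in only two regions. Two consecutive $b$'s of (12) then share a region, which must contain all three letters. This is a contradiction.

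In a shuffled frame, let $d\in\{a,c\}$.

- If $d$ is higher than $b$, then by (F2) the two $d$'s in (12) lie in one region.
- If $d$ is lower than $b$, then the first two $b$'s in (12) lie between occurrences of $d$. By (F2), they lie in one region.

In either case, that region contains all three letters, a contradiction. So all three letters have the same height. They interleave, so (F1) puts them in one component, again a contradiction.

**Pairs, for target $\mathcal D_s$.** We must show that the restriction to a pair has at most $s+1$ runs.

First let the pair lie in one piece, other than a middle piece for $\mathcal D_3$. Restrict to the pair, and suppose $U$ starts with $a$. Then $\overline IU=baU$ has exactly one more run than $U$. This handles last pieces and, by reversal, first pieces. A middle piece gives $b(aUa)b$. The word $aUa$ has an odd number of runs, at most $s$, and hence at most $s-1$ since $s$ is even. This handles middle pieces.

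Any remaining pair has at most four runs in the grid case. In a shuffled frame, a remaining pair of equal height has two runs. If $a$ is higher than $b$, then by (F2) at most one run of $a$ lies between the first and last $b$. So there are at most five runs, with equality only for $ababa$. This suffices for $s\ge4$.

For $s=3$, the central run of $a$ in $ababa$ would come from a middle occurrence of $a$ in the frame. By the modification, this occurrence lies in the first block of a copy of some $E_h$ containing all occurrences of $b$. Any $b$ in that block is a first occurrence, so it is placed after this $a$. Thus no $b$ precedes the central run, a contradiction. ∎

### 4.4 Iterating the construction

We now define sequences $S(k,j)$ in each class of the table, for $k\ge2$ and $j\ge1$.

In orders 1 and 2, let $S(k,j)$ be $(1\ldots j)$ and $(1\ldots j)(j\ldots1)$ respectively. In orders at most 4, the sequences in $\mathcal D_s$ serve for all classes, by Lemma 8.

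For each target class, let $E(1,J)$ be the grid. For $k\ge2$:

- Form $S(k,j)$ by Lemma 9. Use the lower-order sequences $S(k,2j)$ of the prescribed classes and the frame $E(k-1,L)$.
- Let $E(k,J)$ be the shuffled frame $E_{2J}$ built from the family $S(k,\cdot)$.

For target $\mathcal D_s$ with even $s\ge6$, take all three inner sequences from $\mathcal D_{s-2}\subseteq\mathcal D_{s-1}$. For target $\mathcal D_3$, the output blocks are pure, as required.

By Lemma 9 and (2), both $S(k,j)$ and $E(k,J)$ have multiplicity exactly $M_s(k)$. The exception is $\mathcal D_s$ with $s\ge6$, where the multiplicity is $M'_s(k)$.

**Lemma 10.** *For each $s$ there is a constant $K$ such that all these frames of order at most $s$ satisfy*
$$|E(k,J)|\le A_k(KJ)\qquad(k\ge3,\ J\ge1).$$

*Proof.* The lengths $|S(2,j)|$ are polynomially bounded. By (11), $|E(2,J)|\le2^{2^{O(J)}}$. So $|S(3,j)|$ is bounded by a fixed number of iterated exponentials of $j$. Another use of (11) gives the case $k=3$ for all large $K$. Fix such an integer $K$ with $K\ge i_0+10s+3$, where $i_0=\lceil\log K\rceil$.

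Let $k\ge4$, assume the bound for $k-1$, and write $a_i=A_k(i)$. Recall that $a_{i+1}=A_{k-1}(a_i)\ge a_i^2$, and note that $a_{i_0}\ge K$. We claim that, in order $\sigma\le s$,
$$|S(k,j)|\le a_{i+5\sigma}\qquad\text{whenever }i\ge i_0\text{ and }j\le a_i.$$
This is clear for $\sigma\le2$. For larger $\sigma$ we have $2j\le a_{i+1}$, so by induction each inner sequence has length at most $a_{i+5\sigma-4}$. Successively,
$$L\le a_{i+5\sigma-3},\qquad KL\le a_{i+5\sigma-2},\qquad|E(k-1,L)|\le a_{i+5\sigma-1}.$$
The claim follows from the length bound in Lemma 9.

Now (11) gives $m_h\le a_{i_0+(5s+1)h}$. Hence
$$|E(k,J)|\le a_{i_0+(10s+2)J+1}\le A_k(KJ).\qquad∎$$

## 5. The lower bound

**Proposition 11.** *Fix $t\ge2$ and $j\ge1$, and put $s=2t-2$. For all large $x$, each of $\mathcal N_s$ and $\mathcal B_s$ contains a $j$-wide sequence of length at most $\sqrt x$ and multiplicity $\Omega(G_t(x))$. The same holds for $\mathcal D_s$ with $G'_t$ in place of $G_t$.*

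*Proof.* We induct on $t$, for all $j$ at once. For $t=2$, use $(1\ldots j)(j\ldots1)$. Let $t\ge3$. When $t=3$, it suffices to treat $\mathcal D_4$. For target $\mathcal D_s$, read $M'$ and $G'$ throughout.

We first show that there is a constant $y_0$ with the following property.

$(\ast)$ *If $k\ge3$ and $y=\alpha_k(x)\ge y_0$, then multiplicity $\Omega(M_s(k)G_{t-1}(y))$ is attainable.*

By induction, choose a $2j$-wide sequence $U_2$ in the prescribed class, of length at most $\sqrt y$ and multiplicity $\Omega(G_{t-1}(y))$. Let $U_1$ and $U_3$ be single blocks of length $2j$; these belong to every class.

Apply Lemma 9 with the frame $E(k,L)$, where $L\le\sqrt y+4j$. The output $W$ has the required multiplicity and width. By Lemma 10 and (4), if $y_0$ is large enough,
$$|W|^2\le\bigl(L\,A_k(KL)\bigr)^2\le A_k(2(K+1)L)\le A_k(y-1)<x.$$
This proves $(\ast)$.

Now let $k=\kappa_t(x)$, which tends to infinity with $x$. By minimality of $k$, we have $y=\alpha_k(x)>t$. If $y\ge y_0$, then $(\ast)$ finishes the proof. Otherwise $G_t(x)=O(M_s(k))$, and we move to a lower level.

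If $t\ge4$, put $y'=\alpha_{k-1}(x)$. Then $\alpha_k(y')=y-1\ge t$. Hence $y'>A_k(3)\ge y_0$ and $\kappa_{t-1}(y')\ge k$. Applying $(\ast)$ at level $k-1$ gives multiplicity $\Omega(M_s(k-1)M_{s-2}(k))$. By (6), this is $\Omega(M_s(k))$.

If $t=3$, then $x>A_k(3)=A_{k-2}(A_{k-1}(3))$. So $(\ast)$ applies at level $k-2$, and $M_4(k-2)=\Omega(M_4(k))$. ∎

**Proof of Theorem 1.** The upper bound is Corollary 7.

Suppose $u$ contains $(abc)^t$, and put $r=\|u\|$. Take $W\in\mathcal N_{2t-2}$ from Proposition 11, with $x=n$ and $j=2r$. It avoids $(abc)^t$ by Lemma 8.

Process its blocks from left to right. From each block, delete any letter equal to one of the last $r-1$ letters retained before that block. The result is $r$-sparse and has length at least $|W|/2$.

Concatenate $\lfloor n/\|W\|\rfloor$ copies on disjoint alphabets, and append any unused letters once each. This sequence is $r$-sparse, avoids $(abc)^t$, and has length $\Omega(nG_t(n))$.

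If $u$ contains $(ab)^t$, the same argument with $\mathcal D_{2t-2}$ gives
$$\mathrm{Ex}(u,n)=\Omega(nG'_t(n)).\tag{13}$$
For $t\le4$, (7) gives $G'_t=\Theta(G_t)$. ∎

**Proof of (3) and Corollary 2.** For $i\ge4$, (5) gives
$$P_i(k)=\binom{k+i-3}{i-2}+(\log5)\binom{k+i-4}{i-3}+O(k^{i-4}).$$
By Lemma 4, $\log G_t(n)=\sum_{i=3}^tP_i(k_i)+O(1)$. Corollary 7, (7) and (13) now give (3).

For $t=4$ and large $n$, the identity $A_{k+1}(4)=A_{k+2}(3)$ gives $k_4=\alpha(n)-2$. Also $k_3=\alpha(\alpha_{k_4}(n))+O(1)$. Substituting these in (3) proves Corollary 2. ∎

## 6. Two letters give a smaller extremal function

The lower bound in Theorem 3 follows from (7) and (13). For the upper bound, we repeat §3 with $\mathcal D_s$ in place of $\mathcal F_s$ and $M^*$ in place of $M$.

The decomposition remains valid, because an alternation in a group extends by one letter on each side where both its letters recur. Inequality (8) also holds, since $\mathcal D_s\subseteq\mathcal F_s$ for $r=2$. Only the step $(s,k)=(5,3)$ of Proposition 5 needs a new argument.

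Call two middle occurrences in one block *nested* if their letters can be named $a,b$ so that $ab$ is a subsequence before the block and $ba$ is a subsequence after it.

**Lemma 12.** *Let $S\in\mathcal D_5$ have $q\ge2$ blocks, with every letter occurring at least twice. One can mark at most $6\|S\|+O(q\log^3q)$ middle occurrences so that any two unmarked middle occurrences in one block are nested.*

*Proof.* Pad with empty blocks so that $q=2^h$, and regard the blocks as the leaves of a complete binary tree.

Consider an occurrence of $a$ in a block $B$. Let $L(a)$ be the set of heights of the lowest common ancestors of $B$ with earlier blocks containing $a$. Define $R(a)$ in the same way using later blocks. Call the occurrence a *left feather* if no element of $L(a)$ exceeds an element of $R(a)$. Define *right feathers* symmetrically. Mark all middle occurrences that are feathers of either kind.

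Suppose two middle occurrences in $B$ are not nested. Their letters can then be named so that, on each side of $B$, all $a$'s precede all $b$'s. If the occurrence of $a$ is not a right feather, then
$$\max L(b)\le\min L(a)<\max R(a)\le\min R(b).$$
So the occurrence of $b$ is a left feather. This proves the nesting property.

To count feathers, let $Y_s(h)$ be the supremum of the number of left feathers minus $s\|S\|$, over all $S\in\mathcal D_s$ with $2^h$ blocks. By (8), $Y_2(h)=O(2^h)$.

For $s\ge3$, split $S$ into two halves. In the right half, only the last occurrence of a global letter is a left feather. In the left half, a left feather of a global letter remains a left feather in the restriction of that half to the global letters. This restriction lies in $\mathcal D_{s-1}$. Therefore
$$Y_s(h+1)\le2Y_s(h)+Y_{s-1}(h),\qquad Y_s(0)=0.$$
It follows that $Y_5(h)=O(2^hh^3)$.

First and last occurrences are always left feathers. So at most $3\|S\|+O(q\log^3q)$ left feathers are middle occurrences. The same bound holds for right feathers. ∎

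**Proof of Theorem 3.** Consider the step $(s,k)=(5,3)$ of Proposition 5. Apply Lemma 12 to $\hat S$, and let $\varphi$ be the number of marked occurrences. That lemma and the case $k=2$ give
$$\varphi\le6\hat n+O(q\log^3q),\qquad|\hat S|\le16\hat n+O(q\log^5q).$$

The restriction of a group to its unmarked middle letters lies in $\mathcal D_2$. Indeed, both $ab\cdot abab\cdot ba$ and $ab\cdot baba\cdot ba$ contain $abababa$. Its restriction to its marked middle letters lies in $\mathcal D_3$, as before.

Since $M_4(3)=24$ and $M_3(3)=6$, the global letters contribute at most
$$48\hat n+6\varphi+2(|\hat S|-2\hat n-\varphi)+O(qw\,\alpha_3(w)^4).$$
This is at most
$$100\hat n+O(qw\,\alpha_3(w)^4)+O(q\,\alpha_2(q)^5).$$
Thus (9) holds with $M^*_5(3)=100$, with a larger $C$ and with last term $O(q\,\alpha_2(q)^5)$. This is all that the proof of Proposition 5 needs to show that $c_3$ is finite. The rest of §3 is unchanged, and gives
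$$\lambda_{2t-2}(n)=O(nG^*_t(n)).$$

It remains to compare $G^*_t$ with $G_t$. Put $\Delta(k)=M_6(k)-M^*_6(k)$. Then $\Delta(3)=64$. Since $M_5^*\le M_5$, (2) gives $\Delta(k)\ge M_4(k)\Delta(k-1)$ for $k\ge4$.

By Lemma 4, $\prod_{i\le k}M_4(i)=\Theta(M_6(k))$. So $\Delta(k)=\Omega(M_6(k))$, and the constant $P_4-P_4^*$ is positive. By (5), for every $i\ge4$, the polynomial $P_i-P_i^*$ has degree exactly $i-4$ and positive leading coefficient.

Finally, $k_t=\alpha(n)-O(1)$ and all digits are at most $\alpha(n)$. For $t\ge5$, it follows that
$$\log\bigl(G_t(n)/G_t^*(n)\bigr)=\Theta(\alpha(n)^{t-4}).\qquad∎$$

## References

1. P. K. Agarwal, M. Sharir and P. Shor, Sharp upper and lower bounds on the length of general Davenport–Schinzel sequences, *J. Combin. Theory Ser. A* 52 (1989).
2. J. Geneson, R. Prasad and J. Tidor, Bounding sequence extremal functions with formations, *Electron. J. Combin.* 21(3) (2014), P3.24; arXiv:1308.3810.
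3. J. Geneson, P. Tian and K. Tung, Formations and generalized Davenport–Schinzel sequences, arXiv:1909.10330.
4. S. Hart and M. Sharir, Nonlinearity of Davenport–Schinzel sequences and of generalized path compression schemes, *Combinatorica* 6 (1986).
5. M. Klazar, A general upper bound in extremal theory of sequences, *Comment. Math. Univ. Carolin.* 33 (1992).
6. G. Nivasch, Improved bounds and new techniques for Davenport–Schinzel sequences and their generalizations, *J. ACM* 57 (2010); arXiv:0807.0484.
7. S. Pettie, Sharp bounds on Davenport–Schinzel sequences of every order, *J. ACM* 62 (2015); arXiv:1204.1086.
8. S. Pettie, Three generalizations of Davenport–Schinzel sequences, *SIAM J. Discrete Math.* 29 (2015); arXiv:1401.5709.
9. J. Wellman and S. Pettie, Lower bounds on Davenport–Schinzel sequences via rectangular Zarankiewicz matrices, *Discrete Math.* 341 (2018); arXiv:1610.09774.
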